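\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title[Quantum subgroups of the Haagerup categories]
{A short classification of the quantum subgroups of the Haagerup fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Grossman and Snyder on the Haagerup fusion categories. There are three of these categories in the Morita class, each has three simple module categories, and any two are related by a unique Morita equivalence. The module categories are found by decomposing a single tensor product, that of a noninvertible object with a simple object of smallest dimension. Outer automorphisms are excluded by a determinant and a $2$-cocycle on $S_3$. We also recover the fusion graphs and the list of subfactors. No candidate graphs are enumerated, and no $6j$-symbol is evaluated.
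\end{abstract}

\maketitle

\section{Introduction}

Two fusion categories arise as the even parts of the Haagerup subfactor \cite{AH}: a category $\cH_1$ of rank four and a category $\cH_2$ of rank six. Their dimensions are governed by the number
\[
d=\tfrac{3+\sqrt{13}}{2}=3.30\ldots,\qquad d^2=1+3d .
\]
A \emph{quantum subgroup} of a fusion category is a simple (that is, semisimple and indecomposable) module category. Grossman and Snyder \cite{GS} determined the quantum subgroups of $\cH_1$ and $\cH_2$. In this paper we give a short proof of their classification and of the other theorems in their introduction. We record graphs by their adjacency matrices, writing $I$ for the $3\times3$ identity matrix and $J$ for the $3\times 3$ matrix of ones.

\begin{theorem}\label{thm:main}
Each of $\cH_1$ and $\cH_2$ has exactly three quantum subgroups. For $\cH_1$, the graphs of fusion with the simple object of dimension $d-1$ are
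\[
\begin{pmatrix}0&1&0&0\\1&0&1&0\\0&1&1&1\\0&0&1&1\end{pmatrix},\qquad
\begin{pmatrix}0&0&0&1\\0&0&0&1\\0&0&0&1\\1&1&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0&1\\0&1&0&1\\0&0&1&1\\1&1&1&0\end{pmatrix}.
\]
For $\cH_2$, the graphs of fusion with any simple object of dimension $d$ are
\[
\begin{pmatrix}1&0&0&1\\0&0&1&1\\0&1&0&1\\1&1&1&2\end{pmatrix},\qquad
\begin{pmatrix}0&I\\I&J\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&3\end{pmatrix}.
\]
\end{theorem}

Taking duals with respect to these module categories produces one further fusion category.

\begin{theorem}\label{thm:morita}
The Morita class of $\cH_1$ consists of three pairwise inequivalent fusion categories $\cH_1,\cH_2,\cH_3$. The category $\cH_3$ has the fusion rules of $\cH_2$. It has exactly three quantum subgroups, whose graphs of fusion with any simple object of dimension $d$ are
\[
\begin{pmatrix}0&1&1&1\\1&1&0&1\\1&0&1&1\\1&1&1&1\end{pmatrix},\qquad
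\begin{pmatrix}0&1\\1&3\end{pmatrix},\qquad
\begin{pmatrix}0&I\\I&J\end{pmatrix}.
\]
\end{theorem}

The simple objects of the module categories give rise to subfactors.

\begin{theorem}\label{thm:subfactors}
Up to isomorphism, the hyperfinite $\mathrm{II}_1$ factor has exactly $7$, $4$ and $4$ irreducible subfactors with principal even part $\cH_1$, $\cH_2$ and $\cH_3$ respectively. Their indices, dual even parts and principal graphs are given in Table~\ref{tab}.
\end{theorem}

The last result describes the Brauer--Picard groupoid.

\begin{theorem}\label{thm:brpic}
For all $i,j\in\{1,2,3\}$ there is exactly one Morita equivalence between $\cH_i$ and $\cH_j$. Every tensor autoequivalence of $\cH_i$ is inner.
\end{theorem}

The proof in \cite{GS} begins by listing the possible principal graphs of all simple algebras, for both fusion rings. This is done by bounding the multiplicities in an algebra and factoring a matrix as $PP^T$ for each candidate. An annular tangle argument is then used for the fusion rules of $\cH_3$, and the moments of the generator of Peters's planar algebra \cite{Peters} are used for automorphisms. Here the two lists are replaced by Lemma~\ref{lem:small}, which rests on the inequality $3<d<4$. The rest is also elementary. All that we use about the Haagerup subfactor is that it exists and has the known fusion rules.

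Several ideas come from \cite{GS}. It is their strategy to represent a module category by an algebra of minimal dimension, up to inner automorphism. They also exclude the algebra $1+\xi+\alpha\xi$ by composing with the Haagerup subfactor, although they then appeal to the list for $\cH_1$. Our Lemma~\ref{lem:unique} spells out their uniqueness arguments.

The closest recent work is that of Gannon, Schopieray and Yadav \cite[Theorem 1(3)]{GSY}. They classify the module categories, and describe the duals, of the unitary untwisted Haagerup--Izumi categories of Q-system type for every cyclic group of odd order. Their theorem is much more general and includes the count of module categories above. Its proof takes a section and an appendix; we have not compared the two arguments step by step, and they may have steps in common. Izumi \cite[\S5]{Iz18} computes outer automorphism groups of such categories from solutions of his polynomial equations. The analogy between $\cH_2$ and the group $S_3$, which we use in place of those equations, appears in \cite{EG} and \cite[\S2.1]{Iz18}.

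Section 2 collects the facts that we quote. Section 3 classifies the module categories, and Section 4 computes their duals and fusion graphs. Section 5 treats automorphisms and Section 6 subfactors. We do not revisit the intermediate subfactor lattices or the $\ZZ/5\ZZ$ example of \cite{GS}.

\section{Background}

All categories are $\CC$-linear and semisimple, with finitely many simple objects. We omit tensor symbols between objects and write $(X,Y)=\dim\Hom(X,Y)$. Equations between objects are equations in the Grothendieck group. Subscripts indexing an orbit of size three are taken modulo $3$.

\subsection{Module categories and algebra objects}

Let $\cM$ be a simple left module category over a fusion category $\cC$, and let $m\in\cM$ be simple. The internal endomorphism algebra $\iEnd(m)\in\cC$ contains each simple object $X$ with multiplicity $(Xm,m)$. By Ostrik's theorem \cite{Ostrik}, $\cM$ is equivalent to the category of right $\iEnd(m)$-modules, with $m$ corresponding to $\iEnd(m)$. In particular $\iEnd(m)$ is simple as a right module over itself. We call an algebra with this property a \emph{division algebra}.

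There is a positive additive Frobenius--Perron dimension on $\cM$ with $\dim(Xm)=\dim X\dim m$ \cite[\S3.4]{EGNO}. It is normalized by $(\dim m)^2=\dim\iEnd(m)$.

\subsection{Bimodules and Morita equivalence}\label{sec:bimod}

Suppose that $\cC$ is unitary and that $A_1,A_2,\dots$ are connected Q-systems in $\cC$. Let $\cC_{ij}$ be the category of $A_i$--$A_j$ bimodules. Relative tensor product gives products $\cC_{ij}\times\cC_{jk}\to\cC_{ik}$, and each $X\in\cC_{ij}$ has a conjugate $\bar X\in\cC_{ji}$ of the same dimension. Dimension is multiplicative, and Frobenius reciprocity holds:
\[
(XY,W)=(Y,\bar XW)=(X,W\bar Y).
\]
For simple $w\in\cC_{ij}$, the algebra $\iEnd(w)=w\bar w$ is a Q-system in $\cC_{ii}$. See \cite{LR,Mueger}.

We use the following general facts about Morita equivalence \cite[\S7.12]{EGNO}, \cite[\S4]{ENO}.
\begin{enumerate}
\item[(M1)] Sending $\cM$ to the category of left $A_i$-modules in $\cM$ is a bijection from equivalence classes of simple $\cC$-module categories to those of simple $\cC_{ii}$-module categories. It sends the category of right $A_j$-modules in $\cC$ to $\cC_{ij}$.
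\item[(M2)] The fusion categories Morita equivalent to $\cC$ are the duals of its simple module categories. The dual of the left $\cC_{ii}$-module category $\cC_{ij}$ is $\cC_{jj}$, acting on the right.
\item[(M3)] The invertible $\cC$--$\cC$ bimodule categories that are equivalent to $\cC$ as left module categories are classified by $\operatorname{Out}(\cC)$, the group of tensor autoequivalences modulo inner ones.
\end{enumerate}

\subsection{The Haagerup subfactor}

We take the following data from \cite{AH,Bisch,Iz01}; it is also recorded in the background section of \cite{GS}. The simple objects of $\cH_2$ are $\alpha^i$, of dimension $1$, and $\alpha^i\xi$, of dimension $d$. With $\Gamma=1+\alpha+\alpha^2$ and $Z=\Gamma\xi$, the fusion rules are
\[
\alpha^3=1,\qquad \xi\alpha=\alpha^{-1}\xi,\qquad \xi^2=1+Z.
\]
Conjugation by $\alpha$ permutes the three noninvertible simple objects cyclically. The object $A=1+\xi$ carries a Q-system, and $\cH_1$ is the category of $A$--$A$ bimodules. Its simple objects $1,\mu,\eta,\nu$ are self-dual, of dimensions $1,d-1,d,d+1$. They commute in the fusion ring, and
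\begin{align*}
\mu^2&=1+\nu, & \mu\eta&=\eta+\nu, & \mu\nu&=\mu+\eta+\nu,\\
\eta^2&=1+\mu+\eta+\nu, & \eta\nu&=\mu+\eta+2\nu, & \nu^2&=1+\mu+2\eta+2\nu .
\end{align*}

Put $A_1=A$ and $A_2=1$, and write $\cH_{ij}$ for the $A_i$--$A_j$ bimodules in $\cH_2$. Let $\kappa\in\cH_{12}$ be $A$ itself, so that $\bar\kappa\kappa=1+\xi$ and $\kappa\bar\kappa=1+\eta$. The principal graph, which also follows from $(\kappa X,\kappa Y)=(X+\xi X,Y)$, shows that $\cH_{12}$ has four simple objects, $\kappa_i=\kappa\alpha^i$ and $\lambda=\lambda\alpha$. With $K=\kappa\Gamma$ we have
\begin{equation}\label{eq:12}
\kappa_i\xi=\kappa_{-i}+\lambda,\qquad \lambda\xi=\kappa\xi^2-\kappa\xi=K+2\lambda .
\end{equation}
Thus $(\dim\kappa)^2=1+d$, $\dim\lambda=(d-1)\dim\kappa$ and $(\dim\lambda)^2=3+6d$.

The multiples of $\lambda$ form a module category of rank one over the subcategory generated by $\alpha$, so that subcategory has trivial associator. (This observation is credited to D.~Jordan in \cite{GS}.) Hence $\Gamma$ carries the group algebra structure, which is a Q-system. We call it $A_3$ and define $\cH_3=\cH_{33}$. Let $x\in\cH_{23}$ be $A_3$ itself, so that $x\bar x=\Gamma$ and $\alpha x=x$.

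\section{Algebra objects and module categories}

In this section we classify the simple module categories. The first lemma finds a small algebra that represents a given module category over $\cH_2$. The second shows that such an algebra is determined by its underlying object.

\begin{lemma}\label{lem:small}
Every simple module category $\cM$ over $\cH_2$ has a simple object whose internal endomorphism algebra is, as an object, $1$, $\Gamma$ or $1+\xi$.
\end{lemma}

\begin{proof}
Let $m$ be a simple object of smallest dimension, and measure dimensions in units of $\dim m$. Let $k$ be the number of simple summands of $\xi m$, with multiplicity, that lie in the orbit $\{m,\alpha m,\alpha^2m\}$, and let $r$ be the sum of the other summands. Then $\dim r=d-k$. This is nonzero, so it is at least $1$ by minimality. Hence $k\le2$.

Suppose that $\alpha m=m$. Then $\xi m=km+r$ and $(\xi m,\xi m)=(m+Zm,m)=1+3k$, so $(r,r)=1+3k-k^2$. If $k$ is $1$ or $2$, this equals $3$. Then $r$ has three simple summands, which is impossible since $\dim r<3$. So $k=0$ and $\iEnd(m)=\Gamma$.

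Suppose instead that the objects $m_i=\alpha^im$ are distinct, and put $f(i)=(\xi m,m_i)$. Then
\[
f(0)+f(1)+f(2)=k,\qquad (\xi m_i,m_j)=f(i+j).
\]
If $k=0$ then $\iEnd(m)=1$. Otherwise, since $k\le2$, we can choose $i\ne j$ with $f(2i)=0$ and $f(i+j)\neq0$. In the semisimple category of left $A$-modules in $\cM$, the free modules satisfy
\[
\dim\Hom_A(Am_a,Am_b)=(m_a,Am_b)=\delta_{ab}+f(a+b).
\]
So $Am_i$ is simple and is a summand of $Am_j$. These have the same dimension in $\cM$, so they are isomorphic. Therefore $f(i+j)=1$ and $f(2j)=0$. The residues $2i$, $i+j$, $2j$ are distinct, so $k=1$, and $\iEnd(m_l)=1+\xi$ where $2l=i+j$.
\end{proof}

\begin{lemma}\label{lem:unique}
Each of the objects $1$, $\Gamma$, $1+\xi$ has only one division algebra structure, up to isomorphism.
\end{lemma}

\begin{proof}
For $1$ this is clear. In a division algebra on $\Gamma$, the image of $\alpha^i\otimes\Gamma$ under multiplication is a nonzero right ideal, hence all of $\Gamma$. So every component $\alpha^i\otimes\alpha^j\to\alpha^{i+j}$ is nonzero, and we have the group algebra twisted by a $2$-cocycle. Now use $H^2(\ZZ/3\ZZ,\CC^\times)=0$.

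A multiplication on $1+\xi$ is determined by its components $p\colon\xi\xi\to1$ and $q\colon\xi\xi\to\xi$, each of which lies in a one-dimensional space. In a division algebra $p\ne0$, since otherwise $\xi$ would be a right ideal. The component $\xi\xi\xi\to\xi$ of associativity reads
\[
p\otimes\id-\id\otimes p=q\circ(\id\otimes q)-q\circ(q\otimes\id).
\]
The left side is nonzero: bending one leg turns its two terms into $\id_{\xi\xi}$ and a map that factors through $1$. So $q\neq0$, any other division algebra structure has the form $(sp,tq)$ with $s,t\ne0$, and the same equation forces $s=t^2$. Rescaling $\xi$ by $t$ identifies the two structures.
\end{proof}

\begin{theorem}\label{thm:three}
For each $i$, the simple left $\cH_i$-module categories are $\cH_{i1}$, $\cH_{i2}$ and $\cH_{i3}$, and these are pairwise inequivalent.
\end{theorem}

\begin{proof}
By (M1) we may take $i=2$. The two lemmas and Ostrik's theorem show that the list is complete. The squared dimensions of simple objects are $1+d$ and $3+6d$ in $\cH_{21}$, and $1$ and $d^2$ in $\cH_{22}$, while $(\dim x)^2=3$. So no two of the three are equivalent.
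\end{proof}

\section{The dual categories and the fusion graphs}

We now read off the remaining fusion rules by Frobenius reciprocity. We start with the usual rule for passing to an orbifold.

\begin{lemma}\label{lem:orbit}
Let $n$ run over representatives of the orbits of right multiplication by $\alpha$ on the simple objects of $\cH_{i2}$. Every simple object of $\cH_{i3}$ occurs in exactly one $nx$. If $n\alpha\neq n$, then $nx$ is simple. If $n\alpha=n$, then $nx$ is a sum of three distinct simple objects, and each of them satisfies $w\bar x=n$.
\end{lemma}

\begin{proof}
A simple object $w$ occurs in $n'x$ for any summand $n'$ of $w\bar x$, and $n'x$ depends only on the orbit of $n'$. The other claims follow from $(nx,n'x)=(n\Gamma,n')$ and $(w\bar x,n')=(w,n'x)$.
\end{proof}

We apply this for each value of $i$.

For $i=2$, the simple objects of $\cH_{23}$ are $x$ and $y=\xi x$. Both are fixed by $\alpha$, and $(\dim y)^2=3d^2$.

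For $i=3$, the simple objects of $\cH_3$ are the three summands of $\bar xx$ and the three summands of $\bar yx=\bar x\xi x$. The former are invertible, because $\dim\bar xx=3$. Write $\bar xx=\Gamma'=1+\beta+\beta^2$; reciprocity gives $x\beta=x$. The latter satisfy $w\bar x=\bar y$, so they have dimension $d$. Duality permutes these three objects, so one of them, $\sigma$, is self-dual. Then $x\sigma=y$ and $\bar x\xi x=\sigma\Gamma'=\Gamma'\sigma$.

For $i=1$, the simple objects of $\cH_{13}$ are $v=\kappa x$ and the three summands of $U=\lambda x$. If $u$ is one of those summands, then $U=u\bar xx=u\Gamma'$, so they are the objects $u_i=u\beta^i$. We have $v\beta=v$, $(\dim v)^2=3+3d$ and $(\dim u)^2=1+2d$.

\begin{lemma}\label{lem:H3}
In $\cH_3$ we have $\sigma\beta=\beta^{-1}\sigma$ and $\sigma^2=1+\Gamma'\sigma$.
\end{lemma}

\begin{proof}
Since $\sigma\Gamma'=\Gamma'\sigma$ is multiplicity free, $\sigma\beta=\beta^{\pm1}\sigma$. If the sign were positive, $\beta$ would commute with every object. Then $\bar u_1u_1=\beta^{-1}\bar uu\beta=\bar uu$, and so
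\[
(u\bar u_1,u\bar u_1)=(\bar uu,\bar u_1u_1)=(\bar uu,\bar uu)=(u\bar u,u\bar u).
\]
Both $u\bar u_1$ and $u\bar u$ are objects of $\cH_1$ of dimension $1+2d$. As $d$ is irrational, each has exactly two noninvertible simple summands, counted with multiplicity. The first does not contain $1$, so it is $\eta+\nu$ and the left side is $2$. The second does contain $1$, so the right side is at least $3$. Hence the sign is negative.

The object $\sigma^2$ contains $1$ and has dimension $1+3d$, so the rest of it consists of three noninvertible simple summands. Conjugation by $\beta$ fixes $\sigma^2$ and permutes the noninvertible simple objects cyclically. Each of them therefore occurs once.
\end{proof}

\begin{lemma}\label{lem:graphs}
For a suitable choice of $u$,
\begin{align*}
\xi x&=x\sigma=y, & \xi y&=y\sigma=x+3y,\\
\mu\kappa_i&=\lambda, & \mu\lambda&=K+\lambda,\\
\mu v&=U, & \mu u_i&=u_i+v,\\
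v\sigma&=U+v, & u_i\sigma&=U-u_{-i}+v.
\end{align*}
\end{lemma}

\begin{proof}
The first line follows from $\xi^2=1+\Gamma\xi$ and $\sigma^2=1+\Gamma'\sigma$.

Since $(\mu\kappa,\mu\kappa)=(1+\nu,1+\eta)=1$, the object $\mu\kappa$ is simple, and by dimension it is $\lambda$. Thus $\mu\kappa_i=\lambda$. By reciprocity $\mu\lambda$ contains each $\kappa_i$ once, and by dimension the remainder is $\lambda$.

Multiplying the second line by $x$ gives $\mu v=U$ and $\mu U=3v+U$. So $\mu u$ contains $v$ once, and $(\mu u,U)=1$. Hence there is a $j$ with $\mu u_i=v+u_{i+j}$ for all $i$. Self-duality of $\mu$ gives $2j=0$, so $j=0$.

Finally, $v\sigma=\kappa\xi x=v+U$ by \eqref{eq:12}, and then $U\sigma=v\sigma^2-v\sigma=3v+2U$. So
\[
(u\sigma,v)=1,\qquad (u\sigma,U)=2,\qquad (u\sigma,u\sigma)=1+(U\sigma,u)=3 .
\]
Thus $u\sigma=v+U-u_c$ for some $c$, and $u_i\sigma=u\sigma\beta^{-i}=v+U-u_{c-i}$. Replacing $u$ by $u_l$ with $2l=c$ makes $c=0$.
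\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:morita}]
The number of quantum subgroups is given by Theorem~\ref{thm:three}. The displayed matrices are the graphs for $\cH_{i1},\cH_{i2},\cH_{i3}$, in that order. They are read from the fusion rules, \eqref{eq:12} and Lemma~\ref{lem:graphs}, using conjugation to turn right actions into left actions. In $\cH_2$ and $\cH_3$ the simple objects of dimension $d$ are conjugate under invertible objects, so the choice among them does not affect the graph.

By (M2), the Morita class consists of $\cH_1,\cH_2,\cH_3$. By Lemma~\ref{lem:H3}, $\cH_3$ has the fusion rules of $\cH_2$. The category $\cH_1$ is distinguished by its rank. The $\cH_3$-module category $\cH_{31}$ has a simple object $\bar u$ of squared dimension $1+2d$. Over $\cH_2$ the only squared dimensions are $1+d$, $3+6d$, $1$, $1+3d$, $3$ and $3+9d$. So $\cH_3$ is not equivalent to $\cH_2$.
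\end{proof}

\section{Outer automorphisms and the Brauer--Picard groupoid}

We show in two steps that $\operatorname{Out}(\cH_2)$ is trivial. The first step uses the familiar identification, by rotation, of the two four-box spaces of a subfactor.

\begin{lemma}\label{lem:det}
A tensor autoequivalence $F$ of $\cH_2$ that fixes $\xi$ fixes every simple object.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique} there is an algebra isomorphism $F(A)\cong A$. Through it, $F$ acts linearly on all the spaces $\Hom(A^{\otimes k},A^{\otimes l})$. This action respects composition and tensor product, and it fixes the multiplication and the unit. It therefore fixes the unique retraction $A\to1$ of the unit, and the resulting pairing $A\otimes A\to A\to1$. The pairing is nondegenerate, being $\id_1\oplus p$ in the notation of Lemma~\ref{lem:unique}. Consider the linear isomorphisms
\[
\End_{A\text{--}A}(A\otimes A\otimes A)\;\cong\;\Hom(A,A\otimes A\otimes A)\;\cong\;\End(A\otimes A).
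\]
The first restricts a map from a free bimodule to its middle factor, using the unit twice. The second bends one leg, using the pairing. Both commute with $F$, so $F$ has the same determinant on the two outer spaces.

Each outer space is a direct sum of matrix algebras, and $F$ acts on it by an algebra automorphism. An automorphism of a matrix algebra is inner, so it has determinant $1$. On the left, the blocks are indexed by simple objects of $\cH_1$, and $F$ permutes them as the induced autoequivalence of $\cH_1$ permutes those objects. Their dimensions are distinct, so each block is preserved and the determinant is $1$. On the right,
\[
A\otimes A=2\cdot1+3\xi+\alpha\xi+\alpha^2\xi,\qquad \End(A\otimes A)=M_2(\CC)\oplus M_3(\CC)\oplus\CC\oplus\CC .
\]
If $F(\alpha)=\alpha^2$, then $F$ exchanges the last two blocks and the determinant is $-1$. So $F(\alpha)=\alpha$.
\end{proof}

\begin{lemma}\label{lem:gauge}
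A tensor autoequivalence $F$ of $\cH_2$ that fixes every simple object is monoidally isomorphic to the identity.
\end{lemma}

\begin{proof}
We may assume that the underlying functor is the identity. The fusion rules are multiplicity free, so for simple $X,Y$ the tensor structure of $F$ acts on each simple summand $W$ of $XY$ by a nonzero scalar $c(X,Y;W)$. We may multiply $c(X,Y;W)$ by $b(X)b(Y)/b(W)$, for any function $b$ with values in $\CC^\times$, without changing the isomorphism class of $F$. We must arrange that $c=1$.

For simple $X,Y,T,V$, the space $\Hom(V,XYT)$ has a basis of trees through the summands $P$ of $XY$, and another of trees through the summands $Q$ of $YT$. The coherence axiom for $F$ says that two operators on this space, one diagonal in each basis, are equal. Hence
\begin{equation}\label{eq:c}
c(X,Y;P)\,c(P,T;V)=c(Y,T;Q)\,c(X,Q;V)
\end{equation}
whenever the tree through $P$ has a nonzero coefficient on the tree through $Q$. Provided both trees exist, this happens in each of the following cases.
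\begin{enumerate}
\item[(a)] One of $X,Y,T$ is invertible. Then $\Hom(V,XYT)$ is one-dimensional.
\item[(b)] $P$ is invertible. Then $\bar XP\cong Y$, and under $\Hom(V,XYT)\cong\Hom(\bar XV,YT)$ the tree through $P$ becomes an isomorphism. It therefore has a nonzero component on every summand $Q$ of $YT$.
\end{enumerate}

Label the simple objects by the elements of $S_3=\langle\alpha,\xi\mid\alpha^3=\xi^2=1,\ \xi\alpha=\alpha^{-1}\xi\rangle$, and write $X\cdot Y$ for the group product. It is a summand of $XY$, and at least one of $X$, $Y$, $X\cdot Y$ is invertible. So \eqref{eq:c} shows that $c(X,Y;X\cdot Y)$ is a $2$-cocycle on $S_3$. As $H^2(S_3,\CC^\times)=0$, we may assume that it is identically $1$.

The remaining scalars are $t(i,j,k)=c(\alpha^i\xi,\alpha^j\xi;\alpha^k\xi)$. Apply \eqref{eq:c} with $\alpha$ as $X$, $Y$ or $T$ and the other two noninvertible. This shows that $t$ is invariant under translation by $(1,0,1)$, $(1,1,0)$ and $(0,1,1)$ respectively. These vectors span $(\ZZ/3\ZZ)^3$, so $t$ is constant. Case (b), with $P=1$ and $X=Y=T=V=Q=\xi$, gives $t^2=1$. Now take $b=1$ on the invertible simple objects and $b=t$ on the others. This makes $c=1$.
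\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brpic}]
After composing with an inner autoequivalence, any tensor autoequivalence of $\cH_2$ fixes $\xi$. So $\operatorname{Out}(\cH_2)$ is trivial by the two lemmas. An invertible $\cH_2$--$\cH_2$ bimodule category is a simple left module category with dual $\cH_2$. By Theorems~\ref{thm:three} and~\ref{thm:morita} it is the regular module category, so by (M3) it is trivial as a bimodule category. The Brauer--Picard groupoid is thus connected with a trivial vertex group, and it has one arrow between any two objects. Applying (M3) to $\cH_i$ shows that $\operatorname{Out}(\cH_i)$ is trivial.
\end{proof}

\section{The subfactors}

Irreducible finite-depth subfactors of the hyperfinite $\mathrm{II}_1$ factor are classified by pairs $(\cC,Q)$ up to unitary equivalence, where $\cC$ is a unitary fusion category and $Q$ is a connected Q-system that tensor generates $\cC$ \cite{Popa94,Popa95,LR,Mueger}. The principal even part is $\cC$ and the index is $\dim Q$. Every tensor equivalence of unitary fusion categories, and every equivalence of unitary module categories, is isomorphic to a unitary one \cite{Reutter}. So it is enough to classify these pairs algebraically.

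\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|l|l}
$w$ & even parts & index & principal graph: $Xw$ & dual graph: $wY$\\ \hline
$\kappa$ & $\cH_1,\cH_2$ & $\frac{5+\sqrt{13}}2$ & $\kappa_0;\ \lambda;\ \kappa_0+\lambda;\ \kappa_1+\kappa_2+\lambda$ & $\kappa_i;\ \kappa_{-i}+\lambda$\\
$\lambda$ & $\cH_1,\cH_2$ & $12+3\sqrt{13}$ & $\lambda;\ K+\lambda;\ K+2\lambda;\ K+3\lambda$ & $\lambda;\ K+2\lambda$\\
$u$ & $\cH_1,\cH_3$ & $4+\sqrt{13}$ & $u_0;\ u_0+v;\ u_1+u_2+v;\ U+v$ & $u_i;\ U-u_{-i}+v$\\
$v$ & $\cH_1,\cH_3$ & $\frac{15+3\sqrt{13}}2$ & $v;\ U;\ U+v;\ U+2v$ & $v;\ U+v$\\
$y$ & $\cH_2,\cH_3$ & $\frac{33+9\sqrt{13}}2$ & $y;\ x+3y$ & $y;\ x+3y$\\ \hline
$\mu$ & $\cH_1,\cH_1$ & $\frac{7+\sqrt{13}}2$ & $\mu;\ \mu^2;\ \eta\mu;\ \nu\mu$ & the same graph\\
$\eta$ & $\cH_1,\cH_1$ & $\frac{11+3\sqrt{13}}2$ & $\eta;\ \mu\eta;\ \eta^2;\ \nu\eta$ & the same graph\\
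$\nu$ & $\cH_1,\cH_1$ & $\frac{19+5\sqrt{13}}2$ & $\nu;\ \mu\nu;\ \eta\nu;\ \nu^2$ & the same graph\\
$\xi$ & $\cH_2,\cH_2$ & $\frac{11+3\sqrt{13}}2$ & $\alpha^i\xi;\ \alpha^i+\Gamma\xi$ & the same graph\\
$\sigma$ & $\cH_3,\cH_3$ & $\frac{11+3\sqrt{13}}2$ & $\beta^i\sigma;\ \beta^i+\Gamma'\sigma$ & the same graph
\end{tabular}
\medskip
\caption{The subfactors. Each of the first five rows also gives a dual subfactor, with the even parts and graphs exchanged. A graph is given by listing the neighbors of its even vertices, in the order $1;\mu;\eta;\nu$ for $\cH_1$, $\alpha^i;\alpha^i\xi$ for $\cH_2$, and $\beta^i;\beta^i\sigma$ for $\cH_3$. Here $K=\kappa_0+\kappa_1+\kappa_2$ and $U=u_0+u_1+u_2$.}
\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:subfactors}]
By Theorem~\ref{thm:three}, the connected Q-systems in $\cH_i$ are the algebras $w\bar w$ with $w$ simple in some $\cH_{ij}$. Two of them are isomorphic exactly when an equivalence of module categories carries one $w$ to the other. This means that they have the same $j$ and differ by an invertible object of $\cH_j$ acting on the right. By Theorem~\ref{thm:brpic}, an autoequivalence of $\cH_i$ only multiplies $w$ by an invertible object on the left. So we must list the simple objects $w$ up to invertible objects on both sides.

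Any noninvertible simple object generates $\cH_i$. Hence $w\bar w$ fails to generate exactly when $w$ is invertible or is $x$ or $\bar x$, and in all other cases $\bar ww$ generates $\cH_j$. What remains is
\[
\mu,\eta,\nu,\kappa,\lambda,u,v\ \text{ for }\cH_1,\qquad
\xi,\bar\kappa,\bar\lambda,y\ \text{ for }\cH_2,\qquad
\sigma,\bar u,\bar v,\bar y\ \text{ for }\cH_3 .
\]
The index is $(\dim w)^2$. The principal graph joins a simple object $X\in\cH_i$ to the summands of $Xw$, and the dual graph joins a simple object $Y\in\cH_j$ to the summands of $wY$. These products are given by \eqref{eq:12} and Lemma~\ref{lem:graphs}, together with $\nu=\mu^2-1$ and $\eta=\mu\nu-\mu-\nu$.
\end{proof}

\end{document}
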